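\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the phase transition in the `fast' fragmentation-coalescence process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the `fast' fragmentation-coalescence process, pairs of blocks merge at rate $c$ and each block breaks into singletons at rate $\lambda$. Kyprianou, Pagett, Rogers and Schweinsberg showed that the number of blocks $N$ is reflected at infinity when $\lambda<c/2$ and absorbed there otherwise. We give a short proof of their theorem in full, including the critical case, the Feller property and the classification of the boundary. The proof starts from the fact that $1/N$ has constant drift $c/2-\lambda$ while $1<N<\infty$. Approximating $1/N$ from below and from above locates the transition and shows that, when $\lambda<c/2$, no time is spent at infinity. The same drift makes the semigroup a contraction on Lipschitz functions. The stationary distribution and the mean times of descent follow in a few lines.
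\end{abstract}

\section{Introduction}

This note is about the competition between merging and splitting in a system with infinitely many blocks, and about a single calculation that decides it.

In Kingman's coalescent \cite{Kingman}, the blocks of a partition of $\N=\{1,2,\dots\}$ merge in pairs, each pair at rate $c>0$. It comes down from infinity: however many blocks there are initially, only finitely many remain at any positive time. Berestycki \cite{Berestycki} introduced exchangeable fragmentation-coalescence (EFC) processes, in which blocks may also split, and gave conditions under which this behaviour persists.

Kyprianou, Pagett, Rogers and Schweinsberg \cite{KPRS} studied the `fast' EFC process, which lies outside those conditions. Here Kingman's dynamics are supplemented by shattering each block into singletons at rate $\lambda>0$. While it is finite, the number of blocks $N=(N(t):t\ge0)$ has the jump rates
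\begin{equation}\label{rates}
Q_{k,k-1}=c\binom k2,\qquad Q_{k,\infty}=\lambda k .
\end{equation}
These rates say nothing about what happens after a jump to $\infty$. That is determined by the underlying partition-valued process, which we recall in Section 2. Put
\[
M=1/N,\qquad \mathcal S=\{1/k:k\in\N\}\cup\{0\},\qquad \theta=2\lambda/c .
\]
Our purpose is to give a simpler proof of the main result of \cite{KPRS}, their Theorem 1.1.

\begin{theorem}[Phase transition]\label{main}\mbox{}
\begin{enumerate}
\item[(i)] For $0<\theta<1$, the process $M$ is a recurrent Feller process on $\mathcal S$. The state $0$ is instantaneous and regular: started there, $M$ immediately leaves $0$ and immediately returns. It is also non-sticky: $\int_0^\infty\one_{\{M(s)=0\}}\dd s=0$ almost surely.
\item[(ii)] For $\theta\ge1$, the state $0$ is absorbing for $M$.
\end{enumerate}
\end{theorem}

The calculation behind the proof is that, in the state $1/k$ with $2\le k<\infty$, the drift of $M$ is
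\begin{equation}\label{idea}
c\binom k2\Big(\frac1{k-1}-\frac1k\Big)-\lambda k\cdot\frac1k=\frac c2-\lambda .
\end{equation}
To find out what happens at $0$, we approximate $M$ in two ways. The truncations $(M-1/K)^+$ show that $M$ gains nothing while it is at $0$. Restricting the partition to $\{1,\dots,n\}$ shows that its drift there is at least $c/2-\lambda$. If $\theta<1$, the two statements are compatible only if no time is spent at $0$. If $\theta\ge1$, the first statement and \eqref{idea} show that $M$ cannot leave $0$. Finally, as the drift is the same at all states below $1$ and smaller at $1$, two ordered copies of $M$ cannot move apart on average. This gives the Markov and Feller properties together.

Two further results of \cite{KPRS}, their Theorems 1.2 and 1.3(i), come with almost no extra work.

\begin{theorem}[Stationary distribution]\label{stat}
For $0<\theta<1$, the unique stationary distribution of $M$ has no mass at $0$ and gives $1/k$ the mass
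\[
\rho_k=\frac{(1-\theta)\,\Gamma(k-1+\theta)}{\Gamma(\theta)\,k!},\qquad k\in\N .
\]
\end{theorem}

\begin{theorem}[Mean time of descent]\label{descent}
For $0<\theta<1$ and $k\in\N$, the mean time that $M$ takes to reach $1/k$ from $0$ is $2/(c(1-\theta)k)$.
\end{theorem}

We do not revisit the results of \cite{KPRS} on the initial speed of excursions or on the dimension of the zero set.

The original proof of Theorem \ref{main} has four main steps: Gamma-function estimates of hitting times for a restarted chain, a comparison of occupation times for non-stickiness, a limit of time-changed chains for the Feller property, and a count of excursions for $\theta\ge1$. Foucart \cite{F22} later found the same threshold within the class of `simple' EFC processes, whose fragments are infinite. He uses two couplings and martingale arguments, with a separate proposition for the critical case. For simple EFC processes, the Feller property of the block count was obtained by Foucart and Zhou \cite{FZ} through duality with Wright--Fisher processes, and Ji and Zhou \cite{JZ} treat other critical regimes by test functions. Continuous-state analogues are studied through duality by Foucart \cite{F19} and by Foucart and Rebotier \cite{FR}.

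Several of our ingredients come from this literature. Up to a constant factor, $1/k$ is the Kingman case of the test function $\sum_{j>k}1/\Phi(j)$, where $\Phi(j)$ is the rate at which coalescence reduces the number of blocks from $j$. Such functions go back to Schweinsberg \cite{Schweinsberg} and underlie \cite{F22}, which is the closest earlier work in method. Monotone couplings in the initial number of blocks also appear in \cite{F22}. The product in Lemma \ref{regular}, and a balance between occupation times like that in Lemma \ref{recurrent}, appear in \cite{KPRS}. What we add is the two-sided approximation in Proposition \ref{drift} and the contraction deduced from it in Lemma \ref{feller}. Beyond the construction of the process, we use only textbook facts about Markov processes.

Section 2 describes the partition-valued process. Theorem \ref{main} is proved in Section 3, and Theorems \ref{stat} and \ref{descent} in Sections 4 and 5.

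\section{Background}

We use the Poisson construction of \cite{Berestycki,KPRS}. List the blocks of a partition by their least elements. Take independent Poisson clocks, one of rate $c$ for each pair $i<j$ and one of rate $\lambda$ for each $i$. When the clock $(i,j)$ rings, the $i$th and $j$th blocks merge. When the clock $i$ rings, the $i$th block is shattered into singletons. A ring that refers to a missing block is ignored.

For partitions of $[n]=\{1,\dots,n\}$ only finitely many clocks matter, so these rules define a right-continuous finite Markov chain $\Pi^{(n)}$. The chains are compatible as $n$ varies. They are therefore the restrictions of a strong Markov process $\Pi$ on the partitions of $\N$, which we call the EFFC process, as in \cite{KPRS}. Write $\rP_\pi$ for its law started from $\pi$, and write $N_n(t)$ and $N(t)$ for the numbers of blocks of $\Pi^{(n)}(t)$ and $\Pi(t)$. Then $N_n(t)\uparrow N(t)$.

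The paths of $M$ are right-continuous. Indeed, if $N(t)=k<\infty$, then $\Pi$ is constant until the next ring of one of the finitely many clocks with indices at most $k$. If $N(t)=\infty$, then $\liminf_{s\downarrow t}N(s)\ge N_n(t)$ for every $n$, so $N(s)\to\infty$ as $s\downarrow t$.

We shall also use the following \emph{restriction property}. If $A\subset\N$ is infinite, then the restriction of $\Pi$ to $A$, relabelled by $\N$, is again an EFFC process. To see this, let $B\subset A$ be finite and take $n\ge\max B$. In $\Pi^{(n)}$, any two blocks meeting $B$ merge at rate $c$, any block meeting $B$ is shattered at rate $\lambda$, and no other transition affects $B$. So the restriction to $B$ is a Markov chain with the same rates, and these rates do not involve the labels.

The rates \eqref{rates} presuppose that the block being shattered is infinite, which leads to the following definition.

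\begin{definition}
A partition is \emph{admissible} if it has infinitely many blocks or if all of its blocks are infinite.
\end{definition}

From an admissible partition with finitely many blocks, $N$ follows \eqref{rates} up to and including its first jump to $\infty$.

\begin{lemma}\label{admissible}
If $\pi$ is admissible and $t\ge0$, then $\Pi(t)$ is admissible $\rP_\pi$-almost surely.
\end{lemma}

\begin{proof}
Fix $i\in\N$. There is an infinite set $A\ni i$ on which $\pi$ consists either of one block or of singletons: take the block of $i$ if it is infinite, and otherwise take one element from each block. By the restriction property, the restriction of $\Pi(t)$ to $A$ is exchangeable, that is, its law is invariant under finite permutations of $A$.

Let $U$ be the union of the finite blocks of this restriction. For each $m$, the probabilities $\rP_\pi(j\in U,\ |U|\le m)$, $j\in A$, are all equal and have sum at most $m$, so they vanish. Thus $U$ is almost surely empty or infinite. On $\{N(t)<\infty\}$ it is finite, hence empty, and so the block of $i$ is infinite.
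\end{proof}

From now on the initial partition is an arbitrary admissible one. This covers the exchangeable initial states in the definition of an EFC process, which are almost surely admissible by the argument just given. From a non-admissible partition, $N$ stays bounded until an infinite block is first shattered. This happens in finite time, and our results apply from then on.

\section{Proof of Theorem \ref{main}}

We write $\rP$ and $\rE$ for $\rP_\pi$ and its expectation. For any $f:\N\to\mathbb R$, Dynkin's formula for the finite chain $\Pi^{(n)}$ reads
\begin{equation}\label{finite}
\rE f(N_n(t))=f(N_n(0))+\int_0^t\rE\,G_n(s)\dd s ,
\end{equation}
where, suppressing the time $s$ and reading the first term as $0$ when $N_n=1$,
\[
G_n=c\binom{N_n}2\big[f(N_n-1)-f(N_n)\big]
+\lambda\sum_{B\in\Pi^{(n)}}\big[f(N_n+|B|-1)-f(N_n)\big].
\]
We first let $n\to\infty$ for functions of finite support.

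\begin{lemma}\label{dynkin}
Let $f:\N\cup\{\infty\}\to\mathbb R$ vanish outside $[K]$ for some $K\in\N$. Put $Qf(\infty)=0$ and $Qf(k)=c\binom k2[f(k-1)-f(k)]-\lambda kf(k)$ for $k\in\N$. Then
\[
\rE f(N(t))=f(N(0))+\int_0^t\rE\,Qf(N(s))\dd s .
\]
\end{lemma}

\begin{proof}
Since $G_n=0$ when $N_n>K+1$, the variables $G_n(s)$ are bounded uniformly in $n$ and $s$. Fix $s$. If $N(s)=\infty$, then $G_n(s)=0$ for large $n$. If $N(s)<\infty$, then almost surely all blocks of $\Pi(s)$ are infinite, by Lemma \ref{admissible}. For large $n$ we then have $N_n(s)=N(s)$ and $|B|>K$ for every $B\in\Pi^{(n)}(s)$. In both cases $G_n(s)=Qf(N(s))$ for large $n$. Now apply bounded convergence in \eqref{finite}.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{drift}
For every $\theta>0$ and $t\ge0$,
\begin{equation}\label{below}
\rE M(t)=M(0)+\frac c2\int_0^t\big[(1-\theta)\,\rP(M(s)>0)-\rP(M(s)=1)\big]\dd s .
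\end{equation}
If $\theta<1$, then $\int_0^\infty\one_{\{M(s)=0\}}\dd s=0$ almost surely, and consequently
\begin{equation}\label{identity}
\rE M(t)=M(0)+\frac c2\int_0^t\big[1-\theta-\rP(M(s)=1)\big]\dd s .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{dynkin} to $f_K(k)=(1/k-1/K)^+$. We have
\[
Qf_K(k)=\frac c2\one_{\{2\le k\le K\}}-\lambda\Big(1-\frac kK\Big)^+ .
\]
These functions are uniformly bounded and, as $K\to\infty$, converge pointwise on $\N\cup\{\infty\}$ to $\frac c2[(1-\theta)\one_{\{k<\infty\}}-\one_{\{k=1\}}]$. Bounded convergence gives \eqref{below}.

Next apply \eqref{finite} to $f(k)=1/k$. The first term of $G_n$ equals $\frac c2\one_{\{N_n\ge2\}}$. The sum in the second has $N_n$ terms, each at least $-1/N_n$. Hence $G_n\ge\frac c2[1-\theta-\one_{\{N_n=1\}}]$, and letting $n\to\infty$ gives
\begin{equation}\label{above}
\rE M(t)\ge M(0)+\frac c2\int_0^t\big[1-\theta-\rP(M(s)=1)\big]\dd s .
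\end{equation}
Subtracting \eqref{below} from \eqref{above}, we find that
\[
(1-\theta)\int_0^t\rP(M(s)=0)\dd s\le0 .
\]
For $\theta<1$ the integral must vanish for every $t$, which proves the remaining claims.
\end{proof}

A priori, the future of $M$ from $0$ could depend on which infinite partition has been reached. The identity \eqref{identity} rules this out. Recall that a Markov semigroup $(T_t)$ on the compact space $\mathcal S$ is Feller if, for every continuous $f$, each $T_tf$ is continuous and $T_tf\to f$ pointwise as $t\downarrow0$. A right-continuous Markov process with such a semigroup is strong Markov and almost surely has left limits; see \cite[Chapter III]{RY}.

\begin{lemma}\label{feller}
Let $\theta<1$. Two EFFC processes with admissible initial states can be coupled so that their reciprocal block counts satisfy
\begin{equation}\label{contraction}
\rE|M(t)-M'(t)|\le|M(0)-M'(0)|,\qquad t\ge0 .
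\end{equation}
Moreover, $M$ is a Feller process.
\end{lemma}

\begin{proof}
Call the initial states $\pi$ and $\pi'$, where $\pi$ has at least as many blocks as $\pi'$. Place a copy of $\pi$ on the odd integers and a copy of $\pi'$ on the even integers, and join the $i$th block of the second copy to the $i$th block of the first, for every block of $\pi'$. The resulting partition $\pi^*$ is admissible and has as many blocks as $\pi$.

Run an EFFC process from $\pi^*$, with reciprocal block count $M^*$. Its restrictions to the odd and even integers are EFFC processes started from $\pi$ and $\pi'$. Their reciprocal block counts satisfy $M\ge M^*$ and $M'\ge M^*$. In particular $M=M'=1$ whenever $M^*=1$, so \eqref{identity} gives
\[
\rE[M(t)-M^*(t)]\le M(0)-M^*(0)=0,\qquad
\rE[M'(t)-M^*(t)]\le M'(0)-M(0).
\]
Adding these proves \eqref{contraction}.

Taking $M(0)=M'(0)$ shows that the law of the process $M$ depends only on $x=M(0)$. Call this law $\mathbb P_x$. By Lemma \ref{admissible} and the Markov property of $\Pi$, the conditional law of $M(s+\cdot)$ given the past of $\Pi$ up to time $s$ is $\mathbb P_{M(s)}$. So $M$ is Markov, with semigroup $T_tf(x)=\mathbb E_xf(M(t))$. By \eqref{contraction}, $T_t$ maps Lipschitz functions to Lipschitz functions. These are uniformly dense in $C(\mathcal S)$, so $T_t$ preserves $C(\mathcal S)$. Finally, $T_tf\to f$ pointwise as $t\downarrow0$ because $M$ is right-continuous.
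\end{proof}

It remains to check regularity and recurrence.

\begin{lemma}\label{regular}
If $\theta<1$ and $N(0)=\infty$, then $\inf\{t>0:N(t)=\infty\}=0$ almost surely.
\end{lemma}

\begin{proof}
Fix $t>0$. Let $u(n)$ be the probability that $N$, started from $n$, is finite throughout $[0,t]$, so that $u(\infty)=0$. For $k<n<\infty$, this event requires either that $N$ descends to $k$ with no fragmentation, or that none of the first $k$ fragmentation clocks rings by time $t$. Hence
\[
u(n)\le\prod_{j=k+1}^n\frac{j-1}{j-1+\theta}+e^{-\lambda kt}.
\]
The product tends to $0$ as $n\to\infty$, and $k$ is arbitrary, so $u(n)\to0$. Now let $N(0)=\infty$. For $0<s<t$, the Markov property gives
\[
\rP\big(N\text{ is finite throughout }(0,2t]\big)\le\rE\,u(N(s)).
\]
The right-hand side tends to $0$ as $s\downarrow0$, by right-continuity.
\end{proof}

\begin{lemma}\label{recurrent}
Let $\theta<1$ and put $a_k(t)=\int_0^t\rP(N(s)=k)\dd s$. For each $k\in\N$,
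\begin{equation}\label{occupation}
a_k(t)=\rho_kt+O(1),
\end{equation}
uniformly in $t$ and in the initial state. Almost surely, $M$ visits every point of $\mathcal S$ at arbitrarily large times.
\end{lemma}

\begin{proof}
By \eqref{identity}, $a_1(t)=(1-\theta)t+O(1)$. Lemma \ref{dynkin} with $f=\one_{\{k\}}$ gives
\[
a_{k+1}(t)=\frac{k-1+\theta}{k+1}\,a_k(t)+O(1).
\]
Since $\rho_1=1-\theta$ and $\rho_{k+1}/\rho_k=(k-1+\theta)/(k+1)$, induction yields \eqref{occupation}.

As $\rho_k>0$, we can choose $t_k$ so that $a_k(t_k)\ge1$ for every initial state. From any state, $N$ then visits $k$ before time $t_k$ with probability at least $1/t_k$. By the Markov property at the multiples of $t_k$, it visits $k$ at arbitrarily large times. The same is true of $\infty$, since each stay at $1$ ends with a jump to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Proposition \ref{drift} shows that $0$ is non-sticky, and therefore that it is left immediately. Lemmas \ref{feller}, \ref{regular} and \ref{recurrent} give the Feller property, regularity and recurrence.

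(ii) If $\theta\ge1$ and $M(0)=0$, then \eqref{below} gives $\rE M(t)\le0$. So almost surely $M(t)=0$ for all rational $t$, and hence for all $t$ by right-continuity. This holds for every initial partition with infinitely many blocks. By the strong Markov property of $\Pi$, it also applies from the first time that $M$ hits $0$.
\end{proof}

\section{Proof of Theorem \ref{stat}}

\begin{proof}[Proof of Theorem \ref{stat}]
A Feller process on a compact metric space has at least one stationary distribution $\rho$. Non-stickiness gives $\rho(\{0\})=0$. Integrating \eqref{occupation} against $\rho$ gives $\rho(\{1/k\})\,t=\rho_kt+O(1)$ for all $t$, so $\rho(\{1/k\})=\rho_k$.
\end{proof}

\section{Proof of Theorem \ref{descent}}

\begin{proof}[Proof of Theorem \ref{descent}]
By the Markov property, Lemma \ref{dynkin} and \eqref{identity} say that
\[
f(N(t))-\int_0^tQf(N(s))\dd s
\qquad\text{and}\qquad
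M(t)-\frac c2\int_0^t\big(1-\theta-\one_{\{M(s)=1\}}\big)\dd s
\]
are martingales, for any $f$ as in that lemma. Both are right-continuous. Start from $M(0)=0$ and let $\tau=\inf\{t:N(t)\le k\}$, which is finite by Lemma \ref{recurrent}.

For $f=\one_{\{1,\dots,k-1\}}$ we have $Qf(N(s))=0$ when $s<\tau$. Stopping the first martingale at $t\wedge\tau$ therefore shows that $N(\tau)=k$ almost surely, so $\tau$ is the hitting time of $1/k$ by $M$. Stopping the second gives
\[
\rE M(t\wedge\tau)=\frac c2(1-\theta)\,\rE[t\wedge\tau].
\]
Letting $t\to\infty$, we obtain $\rE\tau=2/(c(1-\theta)k)$.
\end{proof}

\end{document}
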